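# On the Splitting of Submanifolds with Degenerate Gauss Maps

Claude

*Autonomous unpublished manuscript*

*Abstract.* The structure theorem of Akivis and Goldberg foliates a tangentially degenerate submanifold of $P^N(\mathbf C)$ into cones, hypersurfaces and torses. We study how the submanifold is assembled from such leaves. When the focal matrices are diagonalizable, with arbitrary multiplicities, every simple block of width at least three splits off as a factor of a join. The factor is an explicit algebraic variety defined by a simple Lie algebra with an automorphism of finite order. We deduce a decomposition theorem for all submanifolds whose focal images have no multiple components, with a complete list of these algebraic factors. This decomposition fails if only one focal image is free of multiple components.

*Keywords:* degenerate Gauss map, focal image, structure theorem, graded Lie algebra.

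*Subject Classification:* 53A20, 14N05, 17B70.

## 0. Introduction

Let $X\subset P^N(\mathbf C)$ be a submanifold whose Gauss map has rank $r<\dim X$. The fibers of this map are open parts of linear spaces, the generators of $X$. The foci on a generator form a hypersurface $F=0$ of degree $r$, and the singular tangent hyperplanes along it form a hypercone $\Phi=0$.

Griffiths and Harris [GH 79] suggested that such submanifolds are built from cones and developable varieties. Counterexamples were given in [AGL 99]. Akivis and Goldberg [AG 01] then singled out three basic types. Their structure theorem asserts that a submanifold with block diagonal second-order matrices is foliated into torses, hypersurfaces and cones. It leaves aside multiple nonlinear focal components, and it does not reconstruct $X$ from the leaves. Even when $F$ and $\Phi$ have no multiple factors, the torses are shown to form a coordinate net only under an additional independence assumption.

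Later Piontkowski [P 02] classified the varieties of rank two. Mezzetti and Tommasi [MT 04] found multiple nonlinear components on secant varieties of Severi and Scorza varieties. Ran [R 19] developed a duality for the associated scrolls. Nonholonomic focal nets occur in the theory of conservation laws, where Ferapontov related them to isoparametric hypersurfaces (see [F 94], [M 99]). Agafonov [A 19] related systems with two additional conservation laws to ruled submanifolds with degenerate Gauss maps.

In this paper we show that the nonholonomy of the focal net governs the structure of $X$. It produces new basic types, which we identify and split off as factors of a join. The focus hypercone, or dually the focus hypersurface, may have multiple nonlinear components.

The result is a local projective analogue of Thorbergsson's theorem on isoparametric submanifolds [T 91], with no metric and no constancy assumption. The use of a canonical connection for that theorem is due to Olmos [O 93]. The construction of a Lie bracket from slices of rank two goes back to Eschenburg and Heintze [EH 99]. Our models come from Vinberg's graded Lie algebras [V 76], and the coordinates of Section 3 are those used for period domains in [CT 04].

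## 1. The main results

All objects are holomorphic. The results are local: we freely replace the parameter manifold by a nonempty open subset. Hypotheses are assumed for all parameter values.

We describe $X\subset P(V)$ by its generators and tangent subspaces. They form a family of vector subspaces $L\subset T\subset V$ over a manifold $M^r$, with $dL\subset T$ and $\dim T/L=r$. Differentiation gives a map $TM\to T/L$ for each $x\in L$, and a map $TM\to(T/L)^*$ for each $\xi\in T^\perp$. Their determinants are the *focal polynomials* $F(x)$ and $\Phi(\xi)$. We require that $F\ne0$ and that $T$ depend on $r$ parameters. The cases $r=0$ and $\dim L=1$ are admitted. If $\Phi\neq0$, the family $T^\perp\subset L^\perp$ is the dual $X^*$. A polynomial is *reduced* if it is nonzero and has no multiple factor.

The *join* $X_1*X_2$ is the family $L_1\oplus L_2\subset T_1\oplus T_2$ over $M_1\times M_2$. We call $X$ a *subquotient* of $\hat X$ if it is a projection of a linear section of $\hat X$ in the following sense. There are fixed subspaces $V''\subset V'\subset\hat V$ with
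$$V'+\hat L=\hat V,\qquad V''\cap\hat T=0,$$
and $L,T$ are the images of $\hat L\cap V'$, $\hat T\cap V'$ in $V=V'/V''$. Then $T/L=\hat T/\hat L$, and $F,\Phi$ are restrictions of $\hat F,\hat\Phi$. This relation is transitive and compatible with joins and duality.

We call $X$ *focally diagonal* if $TM=\bigoplus E_i$, where each $u\in E_i$ acts on $L$ by $x\mapsto c_i(x)\bar u\in T/L$, and the forms $c_i\in L^*$ are pairwise nonproportional. Thus $F=\prod c_i^{\dim E_i}$. No condition is imposed on $\Phi$. By Lemma 4 below, $X$ is focally diagonal whenever $\Phi$ is reduced. Dually, $X^*$ is focally diagonal whenever $F$ is reduced and $\Phi\ne0$.

Write $[\![u,v]\!]$ for the bracket of vector fields and use subscripts for components. For $u\in E_i$, $v\in E_j$, $i\ne j$, the expression
$$K(u,v)=\sum_{k\ne i,j}[\![u,v]\!]_k$$
is a tensor. It gives rise to the following notions.

* Three distinct indices form a *triple* if $K(E_i,E_j)_k\ne0$ for some ordering. The forms $c_i,c_j,c_k$ then satisfy a linear relation (Lemma 5).
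* A *block* $I$ is a connected component of the set of indices, two indices being joined if they lie in a triple.
* An *ideal* is a sum of subspaces $U_i\subset E_i$ with $K(E_i,U_j)_k\subset U_k$. A block is *simple* if $E_I=\bigoplus_{i\in I}E_i$ contains no ideals except $0$ and $E_I$.
* The *width* of $I$ is the dimension of the space $\mathcal A$ of vectors $(h_i)\in\mathbf C^I$ satisfying the relations of all its triples.

The width is at least three whenever the focal hyperplanes $c_i=0$, $i\in I$, do not belong to one pencil.

Let $\mathfrak g$ be a simple complex Lie algebra with an automorphism $\theta$ of order $d\ge1$. Put $\zeta=e^{2\pi i/d}$, let $\mathfrak g_s$ be the $\zeta^s$-eigenspace, and let $G_0$ be the connected group of inner automorphisms with Lie algebra $\mathfrak g_0$. Let $\mathfrak z\subset\mathfrak g_1$ be a subspace of commuting semisimple elements, with centralizer $\mathfrak m$. We assume that $\mathfrak z$ is the whole intersection of $\mathfrak g_1$ with the center of $\mathfrak m$. The *Vinberg variety* $Z(\mathfrak g,\theta,\mathfrak z)\subset P(\mathfrak g_1\oplus\mathfrak z)$ is swept out by the generators
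$$L_g=\{(gx,x):x\in\mathfrak z\},\qquad g\in G_0 .$$

**Theorem 1.** *Let $X$ be focally diagonal, and let $I$ be a simple block of width at least three. Then $X$ is a subquotient of a join $X'*Z$. Here $Z$ is a Vinberg variety with $\dim\mathfrak z\ge3$, and $X'$ is focally diagonal with focal distributions $E_j$, $j\notin I$. Conversely, every Vinberg variety with $\dim\mathfrak z\ge3$ consists of one simple block of width at least three.*

The other blocks keep their triples and relations, so all such blocks can be split off in turn. If $I$ is the only block, then $X'$ is a linear space and $X$ is algebraic.

For reduced focal polynomials, no assumption on the blocks is needed.

**Theorem 2.** *If $F$ and $\Phi$ are reduced, then $X$ is a subquotient of a join*
$$X_0*Y_1*\dots*Y_p*Z_1*\dots*Z_q$$
*of submanifolds with reduced focal polynomials, of the following types.*

(a) *$X_0$ is a linear space, or its torses are the coordinate lines of a coordinate system.*

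(b) *Each $Y_t$ has one-dimensional generators, codimension two, rank at least three, and one block.*

(c) *Each $Z_t$ is one of the Vinberg varieties below. It has dimension $r+k-1$ and codimension $k=\dim\mathfrak z\ge3$.*

| $d$ | $\mathfrak g$ | $k$ | $r$ | $F=0$ consists of the mirrors of |
|---|---|---|---|---|
| 2 | any | rank $\mathfrak g$ | number of positive roots | the Weyl group |
| 4 | $D_{2k}$ | $k$ | $k(2k-1)$ | $G(4,2,k)$ |
| 4 | $E_8$ | 4 | 60 | $G_{31}$ |
| 6 | $A_{3k-1}$ | $k$ | $k(3k-1)/2$ | $G(3,1,k)$ |
| 6 | $E_6$ | 3 | 12 | $G_{25}$ |
| 6 | $E_7$ | 3 | 21 | $G_{26}$ |
| 6 | $E_8$ | 4 | 40 | $G_{32}$ |

The complex reflection groups are named as by Shephard and Todd. Our last theorem shows that simplicity cannot be omitted from Theorem 1, and that Theorem 2 needs both of its hypotheses.

**Theorem 3.** *Choose pairwise nonproportional linear forms $c_i$ and any family of linearly dependent three-element subsets of them. There is a focally diagonal $X$ with exactly these triples, with $F=\prod c_i^3$, and with $\Phi$ reduced. If two of the triples meet and span different planes, then $X$ is not a subquotient of any join of Vinberg varieties and focally diagonal submanifolds whose blocks have width at most two.*

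## 2. Examples

**Example 1.** For a Vinberg variety put $\mathfrak q=[\mathfrak z,\mathfrak g]$, so that $\mathfrak g=\mathfrak m\oplus\mathfrak q$. The tangent space of the parameter manifold is $\mathfrak q_0$, and the derivative of $(gx,x)$ along $u\in\mathfrak q_0$ is $(g[u,x],0)$. Hence $T_g=L_g+g\mathfrak q_1$ and $V/T_g\cong\mathfrak m_1$. The Killing form identifies $\mathfrak m_1^*$ with $\mathfrak m_{-1}$, and
$$F(x)=\det(\operatorname{ad}x:\mathfrak q_0\to\mathfrak q_1),\qquad \Phi(\xi)=\det(\operatorname{ad}\xi:\mathfrak q_0\to\mathfrak q_{-1}).\tag{1}$$
The center of $\mathfrak m$ has a $\theta$-stable real form on which its weights are real. Complex conjugation takes $\mathfrak z$ into $\mathfrak m_{-1}$, so $\Phi\ne0$.

Group the weight spaces of $\mathfrak z$ with proportional weights into subspaces $\mathfrak q^i$. Then $Z$ is focally diagonal, with $E_i=\mathfrak q^i_0$ and $K(u,v)=[u,v]$.

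**Example 2.** Take $\mathfrak g=\mathfrak{sl}_n$ and $\theta A=-A^T$. Let $\mathfrak z$ consist of the traceless matrices $\operatorname{diag}(x_1I_{n_1},\dots,x_hI_{n_h})$, $h\ge4$. Then
$$F=\prod_{s<t}(x_s-x_t)^{n_sn_t},$$
and $\Phi$ is the product of the pairwise resultants of the characteristic polynomials of the diagonal blocks of $\xi$. For $\theta=\mathrm{id}$ both expressions are squared. Thus Theorem 1 covers multiple nonlinear components. If $\theta A=-A^T$ and all $n_s=1$, both polynomials are reduced, but $E_{12}\oplus E_{23}$ is not integrable.

## 3. Basic equations

Fix a splitting $V=L_0\oplus W\oplus N$ adapted to one flag $L\subset T$. The nearby flags are the images of $L_0\subset L_0\oplus W$ under maps
$$(x,w,\nu)\mapsto(x,\;Cx+w,\;Ax+Bw+\nu),$$
where $A,B,C$ are matrix functions on $M$. The condition $dL\subset T$ reads $dA=B\,dC$. Thus our families correspond to solutions of
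$$dB\wedge dC=0.\tag{2}$$
In the moving coordinates $(x,w,\nu)$, the differential of a $V$-valued function is $(dx,\ dw+dC\,x,\ d\nu+dB\,w)$.

The next lemma is essentially Lemmas 6 and 7 of [AG 01].

**Lemma 4.** *If $\Phi$ is reduced, then $X$ is focally diagonal.*

*Proof.* Choose $x_0,\xi_0$ with $F(x_0)\Phi(\xi_0)\ne0$. Define operators $C_x$ on $TM$ by $dC(C_xv)x_0=dC(v)x$, and put $B_\xi(u,v)=\xi\,dB(u)\,dC(v)x_0$. By (2), the forms $B_\xi(u,v)$ and $B_\xi(u,C_xv)$ are symmetric. So every $C_x$ commutes with $B_{\xi_0}^{-1}B_\xi$, which has simple spectrum for general $\xi$. ∎

From now on $X$ is focally diagonal. Then $W=\bigoplus W_i$ with $W_i=\overline{E_i}$. For $u\in E_i$ and $v\in E_j$, equation (2) gives
$$dB(u)\bar v=0\quad(i\ne j),\qquad dB(u)\bar v=dB(v)\bar u\quad(i=j).\tag{3}$$
The identity $d(dC)=0$ gives
$$\partial_u(c_j\otimes\bar v)-\partial_v(c_i\otimes\bar u)=\sum_kc_k\otimes\overline{[\![u,v]\!]_k}.\tag{4}$$

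**Lemma 5.** (a) *Each $E_i$ is integrable, and $(\partial_u\bar v)_k=(\partial_v\bar u)_k$ for $u,v\in E_i$, $k\ne i$.*

(b) *For $u\in E_i$ and a section $w$ of $W_j$, $j\ne i$, we have $(\partial_uw)_i=f(w)\bar u$, with $f(w)$ a scalar independent of $u$.*

(c) *Let $u\in E_i$, $v\in E_j$, $y\in E_k$, with $i,j,k$ distinct. If $K(u,v)_k=0$, then $(\partial_u\bar v)_k=0$. If $K(u,v)_k\neq0$, then $c_i,c_j,c_k$ are dependent. Whenever these forms are scaled so that $c_i+c_j+c_k=0$, we have*
$$dB(K(u,v))\bar y+dB(K(v,y))\bar u+dB(K(y,u))\bar v=0.\tag{5}$$

*Proof.* For $k\ne i,j$, the $W_k$-component of (4) is
$$c_j\otimes(\partial_u\bar v)_k-c_i\otimes(\partial_v\bar u)_k=c_k\otimes\overline{[\![u,v]\!]_k}.$$
This proves (a) and the first two assertions of (c). If $c_i+c_j+c_k=0$, it gives $(\partial_u\bar v)_k=-\overline{K(u,v)_k}$. By (3), the identity $d(dB)=0$ gives
$$dB(u)\partial_v\bar y-dB(v)\partial_u\bar y=dB([\![u,v]\!])\bar y,$$
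and (5) follows by substitution. For (b), evaluate the $W_i$-component of (4) at an $x$ with $c_i(x)=0\ne c_j(x)$. ∎

If $I$ is a block and $J$ its complement, then $E_I$ and $E_J$ are integrable. So $M=M_I\times M_J$, and each $E_i$ descends to the corresponding factor. We recognize joins by the following criterion.

**Lemma 6.** *Let $Y\subset P(U)$ have parameter manifold $M_I$. Let $L'\subset T'\subset V\oplus U$ be flags over $M_J$ with $dL'\subset T'$. Suppose that*
$$L'+(V\oplus L_Y)=V\oplus U,\qquad T'\cap(0\oplus T_Y)=0,$$
*and that $L,T$ are the projections to $V$ of $L'\cap(V\oplus L_Y)$ and $T'\cap(V\oplus T_Y)$. Then $L'\subset T'$ defines a submanifold $X'$, and $X$ is a subquotient of $X'*Y$.*

*Proof.* In $V\oplus U\oplus U$ take $V'=\{(a,y,y)\}$ and $V''=\{(0,y,y)\}$. The hypotheses are the conditions defining a subquotient. The derivatives of $L$ and $T$ are induced by those of the join, so $X'$ inherits the two nondegeneracy requirements from $X$. ∎

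## 4. The Lie algebra of a simple block

Let $I$ be a simple block of width at least three, and let $a_i\in\mathcal A^*$, $i\in I$, be the coordinate functions. They are pairwise nonproportional and are dependent on each triple. Every relation among them also holds for the $c_i$. A *plane* is a two-dimensional subspace of $\mathcal A^*$. It *avoids* an index $s$ if $s\in J$, or if $s\in I$ and the plane does not contain $a_s$.

Take fields $u\in E_i$, $v\in E_j$, $y\in E_s$, where $a_i,a_j$ span a plane $\Pi$ avoiding $s$. We need two components of their Jacobi identity. If $a_k\in\Pi$ and $k\ne i,j$, then
$$[\![y,K(u,v)_k]\!]_k=K([\![y,u]\!]_i,v)_k+K(u,[\![y,v]\!]_j)_k.\tag{6}$$
If $s,m\in I$ and no three of $a_i,a_j,a_s,a_m$ are dependent, then
$$\big(K(K(u,v),y)+K(K(v,y),u)+K(K(y,u),v)\big)_m=0.\tag{7}$$
The omitted terms vanish because each $E_p$ is integrable, and each triple meeting $I$ is contained in $I$ and spans a plane.

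Now fix a point of $M$. For $\alpha\in\mathbf C^*a_i$, let $\mathcal E^\alpha=\{u^\alpha:u\in E_i\}$ be a copy of $E_i$ placed in degree $\alpha$. Put $\mathcal E=\bigoplus\mathcal E^\alpha$. For nonproportional $\alpha,\beta$ define
$$[u^\alpha,v^\beta]=(K(u,v)_k)^{\alpha+\beta}\quad\text{if }\alpha+\beta\in\mathbf C^*a_k,$$
and let the bracket be zero if there is no such $k$.

The Jacobi identity holds for elements of linearly independent degrees $\alpha,\beta,\gamma$. Indeed, all its terms vanish unless $\alpha+\beta+\gamma\in\mathbf C^*a_m$ for some $m$. In that case the planes $\langle\alpha,\beta\rangle$ and $\langle\gamma,a_m\rangle$ meet in $\mathbf C(\alpha+\beta)$, so the identity is (7).

Write $X_u=[u,\cdot]$ and $\mathcal E(\Pi)=\bigoplus_{\delta\notin\Pi}\mathcal E^\delta$. For $u,v$ of nonproportional degrees in $\Pi$, we have $[X_u,X_v]=X_{[u,v]}$ on $\mathcal E(\Pi)$. A *derivation* of $\mathcal E$ is a degree-preserving operator satisfying the Leibniz rule on all brackets defined so far.

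**Lemma 7.** *Let $\Pi$ be a plane and $0\ne\alpha\in\Pi$.*

(a) *$\mathcal E^\alpha$ is spanned by brackets of elements of $\mathcal E(\Pi)$.*

(b) *If $u\in\mathcal E^\alpha$ and $X_u=0$ on $\mathcal E(\Pi)$, then $u=0$.*

(c) *Let $\lambda=\mathbf Ca_s$. Let $D$ be a degree-preserving operator on $\bigoplus_{\delta\notin\lambda}\mathcal E^\delta$ satisfying the Leibniz rule in the planes avoiding $s$. Then $D$ extends uniquely to a derivation.*

*Proof.* By the Jacobi identity for independent degrees, $\mathcal E(\Pi)$ and its brackets span a subspace stable under all brackets. So do the elements described in (b), as $\alpha$ varies in $\Pi$. Both subspaces are invariant under scaling of degrees, and hence define ideals in $E_I$. The first is nonzero and the second is proper, because the width is at least three. Simplicity gives (a) and (b).

For (c), take any plane $\Pi\supset\lambda$. If $p$ has degree in $\Pi\setminus\lambda$, then $[D,X_p]=X_{Dp}$ on $\mathcal E(\Pi)$ by hypothesis. For two such elements $p,q$ of nonproportional degrees, put $v=[p,q]$ and $v'=[Dp,q]+[p,Dq]$. Then $[D,X_v]=X_{v'}$ on $\mathcal E(\Pi)$.

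If $\deg v\notin\lambda$, part (b) gives $Dv=v'$. If $\deg v\in\lambda$, apply $[D,\cdot]$ to $X_{[v,y]}=[X_v,X_y]$, where $\deg y\in\Pi\setminus\lambda$. By (b), $D[v,y]=[v',y]+[v,Dy]$. So $[D,X_v]=X_{v'}$ in all degrees outside $\lambda$. By (a) and (b), every $v$ of degree in $\lambda$ has a unique $v'$ with this property. Put $Dv=v'$. ∎

**Proposition 8.** *There are data $(\mathfrak g,\theta,\mathfrak z)$ and an embedding $\mathcal A\subset\mathfrak z$ such that $\mathfrak q=\bigoplus_{i\in I}\mathfrak q^i$, where $\mathfrak q^i$ is the sum of the weight spaces of $\mathcal A$ with weights in $\mathbf C^*a_i$. There are isomorphisms $\tau:E_i\to\mathfrak q_0^i$, $e:\mathfrak q_1^i\to W_i$ and linear maps $c:L_0\to\mathcal A$, $b:\mathfrak m_1\to N$ such that*
$$\tau K(u,v)=[\tau u,\tau v],\qquad dC(u)x=e[\tau u,cx],\qquad dB(u)ew=b[\tau u,w]_{\mathfrak m}.\tag{8}$$
*Moreover, fix any index $s$. Every family of endomorphisms of the $E_j$, $j\in I\setminus\{s\}$, satisfying the Leibniz rule for $K$ in the planes avoiding $s$, is induced by an element of $\mathfrak m_0$.*

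*Proof.* **The bracket.** Let $\mathfrak d$ be the Lie algebra of derivations of $\mathcal E$. Let $u,v$ have degrees $\alpha,\alpha'$ on one line $\lambda$. If $\alpha+\alpha'=0$, then $[X_u,X_v]$ satisfies the hypothesis of Lemma 7(c), by the Jacobi identity for independent degrees. Define $[u,v]\in\mathfrak d$ to be its extension.

If $\alpha+\alpha'\ne0$, there is a unique $w\in\mathcal E^{\alpha+\alpha'}$ with $X_w=[X_u,X_v]$ in all degrees outside $\lambda$. To see this, we may assume $v=[p,q]$ and take $w=[[u,p],q]+[p,[u,q]]$. The equality holds on $\mathcal E(\Pi)$, where $\Pi=\langle\deg p,\deg q\rangle$. For $y$ of degree in $\Pi\setminus\lambda$, it follows by commuting with $X_y$ and using Lemma 7(b). Put $[u,v]=w$.

With $[D,u]=Du$, the space $\mathfrak d\oplus\mathcal E$ is a Lie algebra. Indeed, only elements whose degrees lie in a plane $\Pi$ remain to be checked. The space $\mathfrak d\oplus\bigoplus_{\alpha\in\Pi}\mathcal E^\alpha$ maps to $\operatorname{End}\mathcal E(\Pi)$ preserving brackets, and the map is injective by Lemma 7(a),(b).

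**Finite dimension.** Let $\mathfrak G$ be the subalgebra generated by $\mathcal E$. An element $u\in\mathcal E^\alpha$ commutes with all but finitely many $\mathcal E^\beta$. This is clear for $\beta\notin\mathbf C\alpha$, and follows for the other $\beta$ by writing $u$ as a sum of brackets. So $\operatorname{ad}u$ has finite rank, and the same is true for all $u\in\mathfrak G$.

A finitely generated subalgebra therefore has center of finite codimension. Its derived algebra is finite-dimensional, and hence so is the subalgebra. For a homogeneous $u$ with centralizer $\mathfrak c$, choose a finite-dimensional subalgebra $\mathfrak f\ni u$ with $\mathfrak f+\mathfrak c=\mathfrak G$. The Poincaré–Birkhoff–Witt theorem gives
$$U(\mathfrak G)u=U(\mathfrak f)U(\mathfrak c)u\subset\mathfrak f.$$
Thus $\mathfrak G$ has a finite-dimensional minimal graded ideal $\mathfrak g\ne0$. It meets $\mathcal E$, since $\mathfrak d$ acts faithfully.

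**Simplicity.** The group $\mathbf C^*$ acts on $\mathfrak G$ by automorphisms $z:u^\alpha\mapsto u^{z\alpha}$. Since $I$ is simple, $\sum_zz\mathfrak g=\mathfrak G$. Distinct minimal graded ideals commute. Hence $\mathfrak g$ is nonabelian and has no proper nonzero graded ideal. The grading is given by derivations, which preserve the radical and the simple factors. Consequently $\mathfrak g$ is simple, and $\mathfrak G$ is the direct sum of its distinct translates.

The stabilizer of $\mathfrak g$ in $\mathbf C^*$ is finite, say of order $d$. Let $\theta$ be the action of $\zeta^{-1}$. Each $h\in\mathcal A$ defines the derivation of $\mathfrak g$ equal to $\alpha(h)$ in degree $\alpha$. It is inner, and this embeds $\mathcal A$ in $\mathfrak g_1$. Let $\mathfrak m$ be the part of degree zero, and let $\mathfrak z$ be the intersection of its center with $\mathfrak g_1$.

**The maps.** Let $\mathrm{pr}:\mathfrak G\to\mathfrak g$ be the projection. For $u\in E_i$ put
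$$\tau u=\sum_{\alpha\in\mathbf C^*a_i}\mathrm{pr}\,u^\alpha .$$
The component of $u^\alpha$ in $z^{-1}\mathfrak g$ is $z^{-1}\mathrm{pr}\,u^{z\alpha}$. So $\tau$ maps $E_i$ isomorphically onto $\mathfrak q^i_0$. The first equation (8) follows from the definition of the bracket. Define $e$ by $e[\tau u,h]=a_i(h)\bar u$ for $h\in\mathcal A$, and put $cx=(c_i(x))_{i\in I}$. This gives the second equation.

For the third, take $\xi\in N^*$ and set
$$\psi(u^{za_i},v^{-za_i})=z^{-1}\xi\,dB(u)\bar v .$$
This form is skew by (3). By (5), it satisfies the cocycle identity for three nonproportional degrees with sum zero. Write $\psi(p,q)=\langle Dp,q\rangle$, using the sum of the Killing forms of the translates of $\mathfrak g$. Then $D\in\mathfrak d$. Hence $D$ preserves each translate and acts on $\mathfrak g$ as $\operatorname{ad}\tilde\xi$, with $\tilde\xi\in\mathfrak m$. Summing over the translates gives, for $\alpha(h)=1$,
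$$\xi\,dB(u)e[\tau v,h]=\psi(u^\alpha,v^{-\alpha})=\frac1d\sum_{z\in\mathbf C^*}z\,\langle\tilde\xi,[\mathrm{pr}\,u^{z\alpha},\mathrm{pr}\,v^{-z\alpha}]\rangle=\frac1d\langle\tilde\xi,[\tau u,[\tau v,h]]\rangle .$$
Thus $dB(u)ew$ factors linearly through $[\tau u,w]_{\mathfrak m}$.

Finally, a family of endomorphisms as in the statement defines a derivation commuting with $\mathbf C^*$. For $s\in I$ this uses Lemma 7(c). On $\mathfrak g$ the derivation is inner, preserves degrees and commutes with $\theta$. So it comes from $\mathfrak m_0$. ∎

**Lemma 9.** *Let $\Pi$ be a plane.*

(a) *If $a_i\in\Pi$, then $\mathfrak q^i_t$ is spanned by the $\mathfrak q^i$-components of the spaces $[\mathfrak q_0^j,\mathfrak q_t^k]$, where $j\ne k$ and $a_j,a_k\notin\Pi$.*

(b) *$\mathfrak m_1$ is spanned by the spaces $[\mathfrak q_0^j,\mathfrak q_1^j]_{\mathfrak m}$, where $a_j\notin\Pi$.*

(c) *An element of $\mathfrak m$, or of $\mathfrak m+\mathfrak q^i$ with $a_i\in\Pi$, is zero if it commutes with all $\mathfrak q_0^j$, $a_j\notin\Pi$.*

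*Proof.* The elements of degree outside $\Pi$ and their brackets span an ideal, hence all of $\mathfrak g$. For such homogeneous $p,q$, put $v=\sum_n\theta^np$ and $w=\sum_n\zeta^{-nt}\theta^nq$. If $[p,q]$ lies in $\mathfrak q^i$ or in $\mathfrak m$, the corresponding component of $[v,w]$ is $\sum_n\zeta^{-nt}\theta^n[p,q]$. This proves (a) and (b).

In (c), comparison of degrees shows that an element commuting with $v$ commutes with $p$. So the element is central. ∎

## 5. Proof of Theorem 1

There are only countably many types of data $(\mathfrak g,\theta,\mathfrak z,\{\mathfrak q^i\})$. Indeed, the maximal subspaces of commuting semisimple elements in $\mathfrak g_1$ are $G_0$-conjugate [V 76], and $\mathfrak z$ is an intersection of root hyperplanes in one of them. For each type, the maps satisfying Proposition 8 form a set over $M$ defined by holomorphic equations and inequations. The images of these sets cover $M$. By Sard's theorem, one of them has a local holomorphic section.

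We may therefore assume that the type is fixed and that $\tau,e,c,b$ are holomorphic. Extend $\tau$ by zero on $E_J$. Inside Lie brackets we write $u$ for $\tau u$.

**Step 1: the Maurer–Cartan equation.** Let $y\in E_s$. Apply (6) to fields with constant $\tau$. Proposition 8 gives an element $\varphi(y)\in\mathfrak m_0$, unique by Lemma 9(c), such that
$$\tau[\![y,v]\!]_j=[\varphi(y),v]\qquad(v\in E_j,\ \ j\in I\setminus\{s\},\ \ \tau v\text{ constant}).$$
Put $\mu=\tau+\varphi$ and $\Omega=d\mu+\frac12[\mu,\mu]$. Let $y\in E_s$ and $v\in E_t$. By construction, $\Omega(y,v)$ lies in $\mathfrak m$ if $s\ne t$, and in $\mathfrak m+\mathfrak q^s$ if $s=t$. Here $\mathfrak q^s=0$ for $s\in J$.

Choose a plane $\Pi$ containing those of $a_s,a_t$ which are defined. Evaluate the Bianchi identity $d\Omega+[\mu,\Omega]=0$ on $y,v,u$, where $u\in E_k$ and $a_k\notin\Pi$. For $s\ne t$, its $\mathfrak q^k$-component is $[u,\Omega(y,v)]=0$, so $\Omega(y,v)=0$. For $s=t$, its part outside $\mathfrak m+\mathfrak q^s$ then gives the same equation. Thus $\Omega=0$, and $\mu=g^{-1}dg$ for a map $g:M\to G_0$. This identifies $M_I$ with an open part of the parameter manifold of $Z=Z(\mathfrak g,\theta,\mathfrak z)$.

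**Step 2: the connection on $W$.** Extend $e$ by frames of the $W_t$, $t\in J$, and use it to identify $W$ with the fixed space $\mathfrak q_1\oplus W_J$. The forms $\omega=e^{-1}de$, $\Theta=e^{-1}dC$ and $\Theta'=dB\,e$ satisfy
$$d\omega+\omega\wedge\omega=0,\qquad d\Theta+\omega\wedge\Theta=0,\qquad d\Theta'+\Theta'\wedge\omega=0.\tag{9}$$
For $n\in\mathfrak m_1$ and $w\in\mathfrak q_1$, write
$$\tau n=[\tau,n],\quad\varphi n=[\varphi,n],\quad\omega_0w=[\mu,w]_{\mathfrak q},\quad\tau'w=[\tau,w]_{\mathfrak m}.$$
Extend $\omega_0$ and $\tau'$ by zero on $W_J$. Step 1 gives
$$\begin{gathered}d\omega_0+\omega_0\wedge\omega_0=-\tau\wedge\tau',\qquad d\tau'+\varphi\wedge\tau'+\tau'\wedge\omega_0=0,\\ d\tau+\omega_0\wedge\tau=0\quad\text{and}\quad\tau'\wedge\tau=0\quad\text{on }\mathfrak z.\end{gathered}\tag{10}$$
For $\eta=\omega-\omega_0$, the first two equations (9) yield
$$d\eta+\omega_0\wedge\eta+\eta\wedge\omega_0+\eta\wedge\eta=\tau\wedge\tau',\tag{11}$$
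$$[v,\partial_yc]-[y,\partial_vc]+\big(\eta(y)\Theta(v)-\eta(v)\Theta(y)\big)_I=0.\tag{12}$$
Write $\eta_{mk}$ for the component $W_k\to W_m$. Then
$$\eta(y)_{mk}=0\quad\text{if }y\in E_s\text{ and }s,k,m\text{ are distinct and not all in }J.\tag{13}$$
If all three indices lie in $I$, this follows from (12) and the independence of $c_s,c_k$. Otherwise it follows from Lemma 5(c).

Fix $y\in E_s$. We claim that $\eta(y)_{jj}$ is one scalar $\rho(y)$ for all $j\in I\setminus\{s\}$. Evaluate (12) at an $x$ with $c_s(x)=0\ne c_j(x)$. This shows that $\eta(y)_{jj}$ is the restriction to $\mathfrak q_1^j$ of the operator
$$\Lambda=-\operatorname{ad}\big((\partial_yc)x\big)\circ\operatorname{ad}(cx)^{-1}\quad\text{on }\mathfrak q^j.$$
The operator $\Lambda$ is diagonalizable, preserves degrees and commutes with $\theta$.

Let $j,k,m$ be distinct, with $a_j,a_k,a_m$ in a plane avoiding $s$. Take $v\in E_j$ and $w\in W_k$. By (13), the $W_m$-component of (11) on $y,v,w$ reduces to $\Lambda[v,w]_m=[v,\Lambda w]_m$. Separating degrees, we get
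$$\Lambda[p,q]=[p,\Lambda q]=[\Lambda p,q]$$
whenever the degrees of $p,q$ span a plane avoiding $s$.

It follows that homogeneous eigenvectors $p,q$ with different eigenvalues commute. This is immediate if their degrees span a plane avoiding $s$. Otherwise their degrees lie in a plane $\Pi$, which we take to contain $a_s$ when $s\in I$. Then $[p,[q,f]]=[q,[p,f]]=0$ for every $f$ of degree outside $\Pi$, so $[p,q]$ is central and vanishes. The eigenspaces thus generate commuting subalgebras which together generate $\mathfrak g$. Since $\mathfrak g$ is simple, there is only one eigenvalue.

The form $\rho$ is closed. Indeed, for $y\in E_s$ and $v\in E_t$, choose $k$ as in Step 1. By (13), the $(k,k)$-component of (11) is $d\rho(y,v)=0$ when $s\ne t$. When $s=t$, it has the additional term
$$\eta(y)_{ks}\eta(v)_{sk}-\eta(v)_{ks}\eta(y)_{sk},$$
which vanishes by Lemma 5(a),(b). Rescaling $e$, and $c,b$ accordingly, we may assume $\rho=0$.

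**Step 3: the remaining components.** Let $y\in E_s$ and $v\in E_j$, with $j\in I\setminus\{s\}$. Equation (12) now gives
$$[v,(\partial_yc)x]=(\eta(v)\Theta(y)x)_j.$$
By Lemma 9(c), $(\partial_yc)x=0$ whenever $c_s(x)=0$. So there is a map $\beta:W\to\mathfrak z$ such that
$$dc=\beta\Theta,\qquad(\eta(v)w)_j=[v,\beta w]\quad(w\in W_s).\tag{14}$$

For $w\in W_j$, the third equation (9) and (10) give
$$(db-b\varphi)(y)\,[v,w]_{\mathfrak m}=-\Theta'(y)(\eta(v)w)_s .$$
The maps $\Theta'(y)$, $y\in E_s$, have no common kernel in $W_s$, by (3) and because $T$ depends on $r$ parameters. With Lemma 9(b), we obtain a map $\beta':\mathfrak m_1\to W$ such that
$$db-b\varphi=-\Theta'\beta',\qquad(\eta(v)w)_s=(\beta'[v,w]_{\mathfrak m})_s\quad(w\in W_j).\tag{15}$$

Define $\varepsilon$ by
$$\omega=\omega_0+\tau\beta+\beta'\tau'+\varepsilon .$$
By (13)–(15), for $v\in E_j$ with $j\in I$, the operator $\varepsilon(v)$ preserves every $W_s$ and vanishes on $W_s$ for $s\in I\setminus\{j\}$. For $y\in E_J$, we have $\varepsilon(y)W_I\subset W_J$.

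**Step 4: flatness.** Put
$$P=\beta\omega-d\beta,\qquad Q=d\beta'-\beta'\varphi+(\omega_0+\varepsilon)\beta'+\beta'\tau'\beta'-\tau .$$
By (10), the flatness of $\omega$ becomes
$$\tau\wedge P+Q\wedge\tau'+d\varepsilon+\omega_0\wedge\varepsilon+\varepsilon\wedge\omega_0+\varepsilon\wedge\varepsilon+\varepsilon\wedge\tau\beta+\beta'\tau'\wedge\varepsilon=0.\tag{16}$$

Take $u\in E_i$, $v\in E_j$, $w\in W_k$, with $i,j,k\in I$ distinct. The $W_j$-component of (16) is
$$[v,P(u)w]+\varepsilon(v)[u,w]_j=0.$$
The second term vanishes when $a_j\notin\langle a_i,a_k\rangle$. Hence $P(u)w=0$ by Lemma 9(c). Lemma 9(a) then gives $\varepsilon(v)W_j=0$. So along $E_I$ the terms of (16) containing $\varepsilon$ annihilate $W_I$ and preserve $W_J$.

Keep $u,v$. For $w\in W_J$ we get $[v,P(u)w]=0$, whence $P(u)W_J=0$. For $w\in W_j$ we get
$$Q(u)[v,w]_{\mathfrak m}=-[u,P(v)w].\tag{17}$$

Fix $n\in\mathfrak m_1$. By (17) and Lemma 9(b), for each plane $\Pi$ there is a $z\in\mathfrak z$ with $Q(u)n=-[u,z]$ for all $u\in E_i$, $a_i\in\Pi$. This equality determines $\operatorname{ad}z$ on $\mathfrak q^i$. These operators therefore fit together into an operator on $\mathfrak g$ which vanishes on $\mathfrak m$. It is a derivation, since any two degrees lie in a plane. So it equals $\operatorname{ad}\pi(n)$ with $\pi(n)\in\mathfrak z$. Using (17) again, we find
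$$P=\pi\tau',\qquad Q=-\tau\pi\qquad\text{along }E_I.\tag{18}$$

For $y\in E_J$, $v\in E_I$ and $w\in W_I$, the $W_I$-component of (16) is $[v,P(y)w]=(Q(y)[v,w]_{\mathfrak m})_I$. Take $v,w$ first with different indices and then with equal ones. Lemma 9 gives
$$P(y)W_I=0,\qquad Q(y)\mathfrak m_1\subset W_J\qquad(y\in E_J).\tag{19}$$

Finally, the definition of $P$ implies $dP+P\wedge\omega=0$. Evaluate this on $y\in E_s$, $v\in E_j$, $w\in W_j$, where $j\in I\setminus\{s\}$. By (10), (18) and (19), it reduces to $(d\pi-\pi\varphi+P\beta')(y)[v,w]_{\mathfrak m}=0$. Therefore
$$d\pi-\pi\varphi+P\beta'=0.\tag{20}$$

**Step 5: the join.** On $U=\mathfrak g_1\oplus\mathfrak z$ use the moving coordinates $(z,w,n)\mapsto(g(z+w+n),z)$, with $z\in\mathfrak z$, $w\in\mathfrak q_1$, $n\in\mathfrak m_1$. Then $L_Z=\{w=n=0\}$ and $T_Z=\{n=0\}$, and the differential is
$$(dz,\ dw+\omega_0w+\tau z+\tau n,\ dn+\varphi n+\tau'w).$$
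Consider the trivial bundle $H=L_0\oplus W\oplus\mathfrak m_1$. For a section $h=(x,w,n)$, put $w'=w-\beta'n$ and
$$\begin{aligned}\nabla h&=(dx,\ dw+\omega w+\Theta x,\ dn+\varphi n+\tau'w'),\\ \iota h&=(x,\ ew,\ bn)\in V,\\ \sigma h&=(cx+\beta w-\pi n,\ w'_I,\ n)\in U,\end{aligned}$$
where $V$ also carries its moving coordinates. Substitution of (14), (15) and (18)–(20) gives
$$d(\iota h)-\iota\nabla h=(0,0,\Theta'w'_J),\qquad d(\sigma h)-\sigma\nabla h=\big(-Pw'_J,\,-(\varepsilon w'_J)_I,\,0\big).$$
The right sides vanish along $E_I$. On the subbundle $S=\{w'_J=0\}$ they vanish in all directions. Moreover, the $w'_J$-coordinate of $\nabla h$ along $E_I$ is $dw'_J+\varepsilon w'_J$, so $S$ is parallel along $E_I$.

The map $(\iota,\sigma)$ is injective. It follows that $L'=(\iota,\sigma)S$ and $T'=(\iota,\sigma)H$ depend only on the point of $M_J$, and that $dL'\subset T'$. We have $\sigma S+L_Z=U$. The condition $\sigma h\in T_Z$ means $n=0$. For $h\in S$, the condition $\sigma h\in L_Z$ means $w=n=0$. Thus Lemma 6 applies.

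It remains to check that $X'$ is focally diagonal. As the point of $M_I$ varies, the subspaces $(\iota,\sigma)L_0$ span $L'$, because their first and second derivatives supply $W_I$ and $\mathfrak m_1$. On each of them a vector $y\in E_t$, $t\in J$, acts as $c_t\otimes\bar y$. Differentiate along $E_i$, $i\in I$, at an $x$ with $c_i(x)=0\ne c_t(x)$. This shows that the map $y\mapsto\bar y\in T'/L'$ is constant along $M_I$ up to a scalar. So $E_t$ acts on all of $L'$ through one linear form extending $c_t$.

**The converse.** Given a Vinberg variety, let $\mathfrak G$ be the direct sum of copies $z\mathfrak g$, $z\in\mathbf C^*/\langle\zeta\rangle$, with the weights of $\mathfrak z$ multiplied by $z$. As in Proposition 8, its components of nonzero degree are the spaces $E_i$, with bracket $K$ for nonproportional degrees.

An ideal of $TM$ gives subspaces $U^\alpha\subset\mathfrak G^\alpha$ stable under these brackets. Every homogeneous element of degree in $\mathbf C\alpha$ is a sum of brackets of elements of degree outside $\mathbf C\alpha$. By the Jacobi identity, $\sum U^\alpha+\sum[U^\alpha,\mathfrak G^{-\alpha}]$ is therefore an ideal of $\mathfrak G$. It is $\mathbf C^*$-invariant, so it is $0$ or $\mathfrak G$. The width is at least $\dim\mathfrak z$. ∎

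## 6. Proof of Theorem 2

Let $F$ and $\Phi$ be reduced. By Lemma 4 and (3), both $X$ and $X^*$ are focally diagonal, with the same line fields $E_i$. We have $\Phi=\prod b_i$, where $b_i\in N$ spans $dB(E_i)W_i$.

The three terms of (5) are multiples of the pairwise independent vectors $b_k,b_i,b_j$. So on a triple all three terms are nonzero, and $b_i,b_j,b_k$ are dependent. In particular, **every block is simple**.

**Lemma 10.** *If a block $I$ has width two in both $X$ and $X^*$, then $X$ is a subquotient of $X'*Y$, where $Y$ is of type* (b) *and has parameter manifold $M_I$.*

*Proof.* Write points of $M$ as $(p,q)\in M_I\times M_J$. Let $T_I,T_J,T_j$ be the preimages of $W_I,W_J,W_j$ in $T$.

By (4), $\partial_uc_j\in\langle c_i,c_j\rangle$ for $u\in E_i$, $i\ne j$. Also, each $c_i$, $i\in I$, is a combination of two other forms of the block. So the span of these forms is independent of $p$. The same is then true of the subspace
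$$R=\{x\in L:c_i(x)=0,\ i\in I\}\subset V.$$
Dually, $H=T+\langle b_i:i\in I\rangle$ is independent of $p$.

Apply the last statement to the leaf $L\subset T_I$ with $q$ fixed. Its vectors $\hat b_i\in V/T_I$ project to the $b_i$, so they satisfy the same relation on each triple. Since the width in $X^*$ is two, their span projects isomorphically onto $\langle b_i:i\in I\rangle$. Thus $S=T_I+\langle\hat b_i\rangle$ is the span of all $L(p,q)$ with $q$ fixed, and
$$S\cap T=T_I,\qquad S+T=H.$$
Dually, $S'=\bigcap_pT(p,q)$ satisfies $S'+L=T_J$ and $S'\cap L=R$. Hence $H/R=S/R\oplus S'/R$.

Along $M_J$ we have $dS\subset H$ and $dR\subset S'$. Projection along $S'/R$ therefore defines a connection on $S/R$. For fixed $p$, the subbundles $L/R$ and $T_j/R$, $j\in I$, are parallel by Lemma 5(c). The induced connection on $T_j/L=W_j$ is flat. Indeed, its curvature on $y\in E_s$, $y'\in E_t$, with $s\ne t$ in $J$, consists of terms $(\partial_y(\partial_{y'}w)_t)_j$, which vanish by the same lemma.

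A curvature operator $\varrho$ of $S/R$ thus maps $T_I/R$ into $L/R$ for every $p$. Differentiating $\varrho x$ along $E_i$, where $x\in L/R$, gives $c_i(\varrho x)=0$ for all $i\in I$. So $\varrho$ kills every $L/R$, and $\varrho=0$.

Parallel transport now gives a map $\sigma:H\to U$ onto a fixed space, with kernel $S'$, which commutes with differentiation of sections of $S$. The flags $\sigma L\subset\sigma T_I$ depend only on $p$ and define a submanifold $Y$ of type (b). Apply Lemma 6 to the graphs of $\sigma$ over $S$ and $H$. ∎

**Lemma 11.** *The Vinberg varieties with $\dim\mathfrak z\ge3$ and reduced $F$ are those in the table. They have reduced $\Phi$, and the list is closed under duality.*

*Proof.* By (1), $F$ is reduced exactly when the weight spaces of $\mathfrak z$ in $\mathfrak q$ are lines and proportional weights lie in one $\theta$-orbit. Then $[\mathfrak m,\mathfrak m]$ kills $\mathfrak q$, so $\mathfrak m$ is a Cartan subalgebra. Since $\alpha$ and $-\alpha$ lie in one orbit, $d$ is even, and $w=\theta|_{\mathfrak m}$ satisfies $w^{d/2}=-1$.

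Such a $w$ has no nonzero fixed vector, so all its lifts to $\mathfrak g$ are conjugate under the torus. They have order $d$, because every lift of $-1$ is a Chevalley involution. We must therefore find the automorphisms $w$ of irreducible root systems with the following properties:

* $w^{d/2}=-1$;
* the $\zeta$-eigenspace $\mathfrak z$ has dimension $k\ge3$;
* no root vanishes on $\mathfrak z$, and each restricted root is proportional to the restrictions of exactly $d$ roots.

For $d=2$ every root system of rank at least three qualifies. Let $d=2h>2$. The rank is at least $k$ times the Euler function of $d$, hence at least six.

*Type $A$.* Here $w$ is the negative of a permutation and $h$ is odd. The permutation has $k$ cycles of length $h$, and all other coordinates vanish on $\mathfrak z$. One cycle gives $h(h-1)$ roots with proportional restrictions, and each vanishing coordinate gives $2h$ more. So $h=3$ and the type is $A_{3k-1}$. The restrictions are then proportional to $x_s$ or to $x_s-\epsilon x_t$ with $\epsilon^3=1$, each occurring six times.

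*Types $B,C,D$.* Here $w$ is a signed permutation with $k$ negative cycles of length $h$. One cycle gives $2h(h-1)$ roots with proportional restrictions. There are $2h$ more in types $B,C$, and $4h$ more for each vanishing coordinate. So $h=2$ and the type is $D_{2k}$. The restrictions are proportional to $x_s$ or to $x_s-\epsilon x_t$ with $\epsilon^4=1$, each occurring four times.

*Type $E$.* The rank bound gives $d=4$ or $6$. The equation $w^2=-1$ excludes $E_7$ by parity. It excludes $E_6$ because squares lie in the Weyl group and $-1$ does not. For $d=6$, the element $-w$ lies in the Weyl group and has order three.

Recall that an element is regular if it has an eigenvector on which no root vanishes. By [S 74, Theorem 4.2 and §5], regular elements with a given such eigenvalue are conjugate, and their centralizers act on the eigenspace as reflection groups. Regular elements exist for order three in $E_6,E_7,E_8$ and for order four in $E_8$. The groups are $G_{25},G_{26},G_{32},G_{31}$, with $12,21,40,60$ mirrors. Every mirror lies in a root hyperplane, since the Weyl group acts freely off these hyperplanes. In each case the number of mirrors is the number of roots divided by $d$. So the required condition holds.

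Finally, $\mathfrak m_{-1}$ is the complex conjugate of $\mathfrak z$, so $\Phi$ is reduced. Since $T_g^\perp=\{(g\xi,-\xi):\xi\in\mathfrak m_{-1}\}$, the dual variety is $Z(\mathfrak g,\theta^{-1},\mathfrak m_{-1})$. ∎

*Proof of Theorem 2.* We use induction on $r$. If there are no triples, all sums of the line fields $E_i$ are integrable, and $X$ is of type (a).

Otherwise choose a block containing a triple. If its width is at least three in $X$ or in $X^*$, apply Theorem 1 to that submanifold. If not, apply Lemma 10. In each case both factors of the join have reduced focal polynomials, because the products restrict to $F$ and $\Phi$. By Lemma 11, after dualizing if necessary, the factor split off is of type (b) or (c). The other factor has smaller rank. ∎

## 7. Additional results

*Proof of Theorem 3.* Give each chosen triple a cyclic order $(i,j,k)$ and a relation $\kappa_ic_i+\kappa_jc_j+\kappa_kc_k=0$, with coefficients depending on the triple. Take coordinates $u_i\in\mathbf C^2$, $p_i\in\mathbf C$, and put $W=\bigoplus_i(\mathbf C^2\oplus\mathbf C)$. Let the $i$-th component of $C$ be
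$$(u_ic_i,\ p_ic_i+f_i),\qquad f_i=\sum_{(i,j,k)}\kappa_j(u_j\wedge u_k)\,c_j ,$$
where the sum is over the triples containing $i$.

Let $N^*$ consist of the collections $\xi=((S_i),\lambda)$, with $S_i$ symmetric $2\times2$ matrices and $\lambda\in(\mathbf C^2)^*$. Let the $i$-th component of $\xi B$ be
$$(S_iu_i+p_i\lambda+\chi_i,\ \lambda(u_i)),\qquad\chi_i=\sum_{(i,j,k)}\kappa_i\lambda(u_j)\,(u_k\wedge\cdot).$$
Equation (2) says that the form $\sum_i\big(c_i\chi_i(du_i)-f_i\lambda(du_i)\big)$ is closed. For one triple put $m_i=\lambda(u_i)(u_j\wedge u_k)$, and similarly for $j,k$. Then $m_i+m_j+m_k=0$. So the trilinear function $\kappa_ic_im_j-\kappa_jc_jm_i$ is cyclically symmetric, and its differential is the contribution of this triple. This proves (2).

The distribution $E_j$ is spanned by $\partial/\partial p_j$ and the fields $v+\sum_{i\ne j}t_i\,\partial/\partial p_i$. Here $v$ is a constant vector in the $u_j$-plane, and $t_ic_i+\partial_vf_i\in\mathbf Cc_j$. Thus $X$ is focally diagonal and $F=\prod c_i^3$. For a chosen triple $(i,j,k)$, two such fields in $E_j$ and $E_k$ give
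$$K(v,v')_i=\kappa_i(v\wedge v')\,\partial/\partial p_i .$$
These are the only nonzero components of $K$. In particular, $K(K(\cdot,\cdot),\cdot)=0$. At the origin,
$$\Phi=\prod_i\det\begin{pmatrix}S_i&\lambda^T\\ \lambda&0\end{pmatrix}$$
is a product of distinct irreducible cubics. So $\Phi$ is reduced nearby.

Suppose that $X$ is a subquotient of a join as in the statement. Each $E_i$ is a sum of focal distributions of the join. So the Vinberg factors and the remaining blocks split $TM$ into a direct sum of ideals.

If the forms $c_i$ occurring in a Vinberg summand spanned at least three dimensions, the proof of Lemma 9(a) would show that this summand is spanned by the values of $K$ on it. This contradicts $K(K(\cdot,\cdot),\cdot)=0$. Hence the forms of each summand lie in one plane. If two triples through $i$ span different planes, then $\partial/\partial p_i$ lies in the sums of two disjoint sets of summands, which is impossible. ∎

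**Remark.** The factors of type (b) admit no discrete list. For a function $f$ on $\mathbf C^r$, take $C=(u,\nabla f)$ and $B=C^T$. Then (2) holds, and $F=\Phi=\det(x_0+x_1\operatorname{Hess}f)$. For orthonormal eigenvectors $e_i$ of the Hessian with distinct eigenvalues $\lambda_i$, we have
$$(\lambda_j-\lambda_k)\langle\partial_{e_i}e_j,e_k\rangle=d^3f(e_i,e_j,e_k)\qquad(j\ne k).$$
So for general $f$ and $r\ge3$, any three indices form a triple, and the submanifold is of type (b).

We do not classify this type further. Nor do our results cover submanifolds for which neither $X$ nor $X^*$ is focally diagonal.
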